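\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\intpart}[1]{\medskip\noindent{\bf #1.} }
\newcommand{\dia}{\Diamond}
\newcommand{\I}{\mathrm{I}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\EU}{\mathrm{EU}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\CTLf}{\mathrm{CTL}^{f}}
\newcommand{\CTLfp}{\mathrm{CTL}^{f}_{I}}
\newcommand{\CTLfpb}{\mathrm{CTL}^{f}_{I,0,1}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\overline{p}}
\newcommand{\q}{\overline{q}}
\newcommand{\x}{\overline{x}}
\newcommand{\oa}{\overline{a}}
\newcommand{\dd}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

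\title{The model companion of fair CTL, without tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghilardi and van Gool proved that the theory of rooted fair CTL algebras has a model companion, given by bisimulation-invariant MSO, and that the companion of its binary version is MSO on the binary tree. Most of their proof is a tableau construction establishing the completeness of fair CTL. We prove both theorems with a short argument in place of that construction. A finite game is played on the atoms of a finite Boolean subalgebra. Each memoryless strategy of the opponent is defeated by choosing an invariant element of the algebra that meets as few atoms as possible. One argument covers both unordered and binary trees.
\end{abstract}

\section{Introduction}\label{s:intro}

The aim of this paper is to give a simple proof of the main results of Ghilardi and van Gool~\cite{GvG}, which identify monadic second order logic (MSO) on trees as the model companion of a temporal logic.

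\intpart{Fair CTL and model companions}
Fair CTL has a next-step modality $\dia$, an until operator $\EU$, and an operator $\EG(a,b)$ asking for a path that stays in $a$ and visits $b$ infinitely often. Its algebras, with a constant for the root, form a universal theory $\CTLfp$. Adding left and right successor gives $\CTLfpb$. Theorems~4.9 and~4.15 of~\cite{GvG} describe the model companions of these two theories, that is, they axiomatize the existentially closed algebras.

The proof has two ingredients. Classical theorems on tree automata make formulas existential in the powerset algebras of suitable trees. A completeness theorem then carries this information to abstract algebras. Completeness is the hard part of~\cite{GvG}. It uses ternary `contextual' versions of the fixpoint operators and a tableau labelled by ultrafilters. Each node also carries a list of eventualities, each with a status, a context formula and a relevance set. These lists are updated by seven rules, subject to seven well-formedness conditions, and the construction is modified for binary trees.

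\intpart{Main contribution}
We prove completeness with none of this apparatus. One player of a finite game builds a tree labelled by atoms, while the other chooses a branch. An elementary induction shows that the first player wins if he can beat each memoryless opponent separately (Lemma~\ref{l:split}). Against one such opponent he only needs a single good cycle in a finite graph. A minimal invariant element supplies that cycle, and each of the two fixpoint rules is applied once to show that it is good (Lemma~\ref{l:key}). The two model companion theorems follow in their original form (Theorems~\ref{t:main1} and~\ref{t:main2}).

Apart from textbook model theory we quote two results: the translations of MSO into automata by Rabin and by Janin and Walukiewicz. Both are quoted for the same purpose in~\cite{GvG}, where the second is needed even to write down the axioms of the companion. Neither is used for completeness, and no result of~\cite{GvG} is assumed.

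\intpart{Earlier work}
The definitions, Lemma~\ref{l:equations}, the encoding of automata and the plan of Section~\ref{s:companions} come from~\cite{GvG}, whose tableau adapts Kozen's~\cite{Koz}. Games for satisfiability are well established~\cite{NW,LS,FLL}, as is the application of induction rules to joins of atoms~\cite{KP,EH}. Lemma~\ref{l:split} is a form of the known fact that the Rabin player needs no memory~\cite{Eme}. We include its proof, which is the edge-splitting argument of Gimbert and Zielonka~\cite{GZ} and Kopczy\'nski~\cite{Kop}. Our use of strongly connected graphs recalls the fair model checking of Emerson and Lei~\cite{EL}. Completeness is known for the related logic ECTL~\cite{Kas}, for flat fixpoint logics~\cite{SV} and for the full $\mu$-calculus~\cite{Wal}; as observed in~\cite{SV}, the last result does not automatically pass to fragments. What we believe to be new is the game of Definition~\ref{d:game} together with Lemma~\ref{l:key}.

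\intpart{Paper outline}
Section~\ref{s:ctl} recalls the algebras, Section~\ref{s:completeness} proves completeness, and Section~\ref{s:companions} derives the model companions. Section~\ref{s:conclusion} concludes. The appendix contains four routine verifications.

\section{Fair CTL and its algebras}\label{s:ctl}

This section fixes the two theories and their intended models.

\begin{definition}
A \emph{$\CTLf$-algebra} is a Boolean algebra with a unary operation $\dia$ that preserves $\bot$, $\vee$ and $\top$, and binary operations $\EU,\EG$ such that, for all $a,b,c$,
\begin{align}
&a\vee(b\wedge\dia\EU(a,b))\le\EU(a,b),\tag{$\EU_{\rm fix}$}\label{EUfix}\\
&a\vee(b\wedge\dia c)\le c\ \Longrightarrow\ \EU(a,b)\le c,\tag{$\EU_{\rm min}$}\label{EUmin}\\
&\EG(a,b)\le a\wedge\dia\EU(b\wedge\EG(a,b),a),\tag{$\EG_{\rm fix}$}\label{EGfix}\\
&c\le a\wedge\dia\EU(b\wedge c,a)\ \Longrightarrow\ c\le\EG(a,b).\tag{$\EG_{\rm max}$}\label{EGmax}
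\end{align}
The theory $\CTLfp$ of \emph{rooted} algebras adds a constant $\I$ and the axioms
\[
\I\ne\bot,\qquad \dia\EU(\I,\top)=\bot,\qquad a\ne\bot\ \Longrightarrow\ \I\le\EU(a,\top).
\]
The theory $\CTLfpb$ of \emph{binary} rooted algebras further adds two Boolean endomorphisms $\X_0,\X_1$ with $\dia a=\X_0a\vee\X_1a$. Both theories are universal.
\end{definition}

\begin{lemma}\label{l:basic}
In a $\CTLf$-algebra, $g=\EU(a,b)$ satisfies $g=a\vee(b\wedge\dia g)$, and $g=\EG(a,b)$ satisfies $a\wedge\dia g\le g$.
\end{lemma}

\begin{lemma}\label{l:equations}
Modulo $\CTLfp$ or $\CTLfpb$, each quantifier-free formula is equivalent to an equation $t=\top$.
\end{lemma}

\begin{definition}
All our trees are rooted, and every node has at least one child. For a tree $S$, the algebra $\PP(S)$ is the powerset of $S$, where $\I$ is the singleton of the root and
\begin{itemize}
\item $s\in\dia a$ iff $s$ has a child in $a$;
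\item $s\in\EU(a,b)$ iff there is a path $s=s_0,\dots,s_n$ with $n\ge0$, $s_n\in a$ and $s_k\in b$ for $k<n$;
\item $s\in\EG(a,b)$ iff some infinite path from $s$ lies in $a$ and visits $b$ infinitely often.
\end{itemize}
For the full binary tree $2^*$ we also put $\X_ia=\{s\mid si\in a\}$.
\end{definition}

\begin{lemma}\label{l:sound}
Every $\PP(S)$ is a model of $\CTLfp$, and $\PP(2^*)$ is a model of $\CTLfpb$.
\end{lemma}

\section{Completeness}\label{s:completeness}

The goal of this section is the following theorem.

\begin{theorem}\label{t:complete}
A quantifier-free formula that is satisfiable in a model of $\CTLfp$ is satisfiable in $\PP(S)$ for some tree $S$. A quantifier-free formula that is satisfiable in a model of $\CTLfpb$ is satisfiable in $\PP(2^*)$.
\end{theorem}

Subsection~\ref{ss:games} contains a general lemma on finite games. In Subsection~\ref{ss:key} we attach a game to a finite part of an algebra and show that its first player wins. In Subsection~\ref{ss:model} his strategy becomes the required tree.

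\subsection{Finite games}\label{ss:games}

\begin{definition}
A \emph{game} has finitely many \emph{positions}. Each position has its own finite non-empty set of \emph{moves}. Each move $m$ has a finite non-empty set $Y_m$ of \emph{replies}, and each reply $e$ has a \emph{target} position $\tau(e)$.

In a \emph{round} $(m,e)$, Builder chooses a move $m$ at the current position and Pathfinder chooses $e\in Y_m$; the next position is $\tau(e)$. A \emph{play} is an infinite sequence of successive rounds. A family of \emph{good} sets of rounds is given, and Builder wins a play if the rounds that \emph{recur} in it, i.e., occur infinitely often, form a good set. Strategies may depend on the whole history.

A \emph{selection} is a function $f$ with $f(m)\in Y_m$ for all moves $m$. A play \emph{follows} $f$ if all its rounds have the form $(m,f(m))$.
\end{definition}

\begin{lemma}\label{l:split}
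Suppose that the union of two good sets is good. Suppose also that, for every selection $f$ and position $w$, some play from $w$ follows $f$ and is won by Builder. Then Builder has a winning strategy from every position.
\end{lemma}

\begin{proof}
We use induction on $\sum_m|Y_m|$. If every $Y_m$ is a singleton, the conclusion is the hypothesis. Otherwise split some $Y_m$ into non-empty parts $Y^0,Y^1$, and let $G_i$ be the game with $Y_m$ replaced by $Y^i$. Both games inherit the hypotheses, so Builder wins both from every position. As the first round does not affect the outcome, he also has a winning strategy $\sigma_i$ in $G_i$ that opens with $m$.

In the original game, Builder uses a winning strategy for $G_0$ until it calls for $m$. If it never does, he wins. Otherwise, cut the rest of the play into segments, starting a new one at each round $(m,e)$, and give that segment colour $i$ if $e\in Y^i$. During a segment of colour $i$, Builder applies $\sigma_i$ to the concatenation of the segments of colour $i$ so far; the segment ends when $\sigma_i$ calls for $m$ again. For each $i$, the full concatenation is either finite or a play according to $\sigma_i$, and at least one of the two is infinite. The recurring rounds therefore form a good set or a union of two good sets.
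\end{proof}

\subsection{The game of a finite subalgebra}\label{ss:key}

Fix a $\CTLf$-algebra $A$ and a finite Boolean subalgebra $B$, which need not be closed under the temporal operations. To treat both theories together, write $\dia c=\bigvee_i\dia_ic$. In the binary case $\dia_0=\X_0$ and $\dia_1=\X_1$; otherwise there is one index, and $\dia_0=\dia$.

A \emph{direction} is a pair $e=(i,w)$, where $i$ is an index and $w$ is an atom of $B$. Put
\[
\tau(e):=w,\qquad \dd{e}c:=\dia_i(w\wedge c)\quad(c\in A).
\]
Each $\dd e$ preserves finite joins, and $\dia c=\bigvee_e\dd ec$. Let $C$ be the finite Boolean subalgebra generated by $B$ and the elements $\dd e\top$. For an atom $x$ of $C$, let
\[
D(x):=\{e\mid x\le\dd e\top\}.
\]
This set is non-empty since $\dia\top=\top$. If $e\notin D(x)$, then $x\wedge\dd ec=\bot$ for all $c\in A$.

\begin{definition}\label{d:game}
The positions of the \emph{game of $B$} are the atoms of $B$. A move at $w$ is a pair $(x,d)$, where $x\le w$ is an atom of $C$ and $d\in D(x)$. The replies to it are all the directions $e\in D(x)$. We write rounds as $(x,d,e)$. A set $\Gamma$ of rounds is \emph{bad} if one of the following holds for some $a,b\in B$, and \emph{good} otherwise.
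\begin{itemize}
\item[(U)] The element $g=\EU(a,b)$ is in $B$, and every $(x,d,e)\in\Gamma$ satisfies $x\le g\wedge\neg a$ and, if $\tau(d)\le g$, also $e=d$.
\item[(G)] The element $g=\EG(a,b)$ is in $B$, every $(x,d,e)\in\Gamma$ satisfies $x\le a\wedge\neg g$, and at least one satisfies $x\le b$.
\end{itemize}
\end{definition}

One should read $x$ as a description of a node and its children, and $d$ as the child that Builder recommends. In (U), an until-formula remains unfulfilled although Pathfinder accepts every relevant recommendation. In (G), Pathfinder has found a fair path that should not exist.

If a union of two sets is bad, then so is one of the two. Thus the first hypothesis of Lemma~\ref{l:split} holds. The second is the heart of the proof.

\begin{lemma}\label{l:key}
In the game of $B$, for every selection $f$ and position $w_0$, some play from $w_0$ follows $f$ and is won by Builder.
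\end{lemma}

\begin{proof}
Say that $y$ \emph{meets} $c$ if $y\wedge c\neq\bot$, and that a move $(x,d)$ meets $c$ if $x$ does. Call $c\in A$ \emph{invariant} if
\begin{equation}\label{e:inv}
c\wedge x\wedge\dd{f(x,d)}\neg c=\bot\qquad\text{for every move }(x,d).
\end{equation}
Note that $c$ ranges over all of $A$, and that $\top$ is invariant.

Let $c$ be invariant, let $(x,d)$ be a move, and put $e=f(x,d)$. From $x\le\dd e\top=\dd ec\vee\dd e\neg c$ we get $c\wedge x\le\dd ec$. Taking the join over all moves gives $c\le\dia c$. Moreover, if $x$ meets $c$, then so does $\tau(e)$. We may thus define a directed multigraph $H_c$. Its vertices are the positions meeting $c$. Its edges are the moves $(x,d)$ meeting $c$, each leading from the position above $x$ to $\tau(f(x,d))$. Every vertex has an outgoing edge.

\medskip\noindent{\sc Claim.} \emph{If $c$ is invariant, then so is $c\wedge k$ in each of the following cases:}
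\begin{itemize}
\item[(a)] \emph{$k$ is the join of the vertices reachable in $H_c$ from a given vertex, including that vertex;}
\item[(b)] \emph{$k=\neg\EU(y,a)$, where $y,a\in A$ and $c\le a$.}
\end{itemize}
Let $e=f(x,d)$. Since $\dd e\neg(c\wedge k)=\dd e\neg c\vee\dd e\neg k$, it suffices to show that $c\wedge k\wedge x\wedge\dd e\neg k=\bot$. In case (a), if $x$ meets $c\wedge k$, then $(x,d)$ is an edge leaving a reachable vertex, so $\tau(e)\le k$ and $\dd e\neg k=\bot$. In case (b), $c\wedge\dd e\neg k\le a\wedge\dia\EU(y,a)\le\neg k$ by \eqref{EUfix}. This proves the claim.

\medskip
Let $u$ be the join of the positions reachable from $w_0$ in $H_\top$. It is non-zero, and invariant by (a). \emph{Among the non-zero invariant elements below $u$, choose $c$ meeting the fewest positions.} By (a) and minimality, $H_c$ is strongly connected. Consider a play that goes from $w_0$ to a vertex of $H_c$ along $H_\top$, and then repeats a closed walk through all edges of $H_c$. It follows $f$, and its set of recurring rounds is
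\[
\Gamma=\{(x,d,f(x,d))\mid (x,d)\text{ is a move meeting }c\}.
\]
We show that $\Gamma$ is good. Note that $c$ lies below the join of the atoms $x$ that meet it.

Suppose that (U) holds. Then $c\le g\wedge\neg a$. For every atom $x$ of $C$ and every direction $d$ we have
\[
c\wedge x\wedge\dd d(g\wedge\neg c)=\bot.
\]
Indeed, this is immediate unless $x$ meets $c$, $d\in D(x)$ and $\tau(d)\le g$. In that case $f(x,d)=d$ by (U), and \eqref{e:inv} applies. Taking joins gives $\dia(g\wedge\neg c)\le\neg c$. Together with $a\le\neg c$ and \eqref{EUfix}, this yields
\[
a\vee\bigl(b\wedge\dia(g\wedge\neg c)\bigr)\le g\wedge\neg c.
\]
So $g\le\neg c$ by \eqref{EUmin}, contradicting $\bot\ne c\le g$.

Suppose that (G) holds. Then $c\le a\wedge\neg g$, and some position below $b$ meets $c$. The element $c\wedge\neg\EU(b\wedge c,a)$ is invariant by (b). It is disjoint from $b$, so it meets fewer positions than $c$, and is therefore $\bot$. Hence
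\[
c\le a\wedge\dia c\le a\wedge\dia\EU(b\wedge c,a).
\]
So $c\le g$ by \eqref{EGmax}, contradicting $\bot\ne c\le\neg g$.
\end{proof}

\subsection{Model construction}\label{ss:model}

Fix an atom $w_0$ of $B$. By Lemmas~\ref{l:split} and~\ref{l:key}, Builder has a winning strategy from $w_0$. Let $S$ be the tree of finite sequences of replies that can be played against it, and let $(x_s,d_s)$ be the move it prescribes after $s\in S$. The children of $s$ are the sequences $se$ with $e\in D(x_s)$, and $x_{se}\le\tau(e)$. We call $se$ an \emph{$i$-child} if $e$ has index $i$.

The step from $s$ to $se$ is the round $(x_s,d_s,e)$. Every infinite path of $S$ is a tail of a play according to the strategy, so its recurring rounds form a good set. Since the $x_s$ are atoms of $C$, the map
\[
h\colon C\to\PP(S),\qquad h(a):=\{s\mid x_s\le a\},
\]
is a Boolean homomorphism.

\begin{lemma}[Truth Lemma]\label{l:truth}
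Let $a,b\in B$.
\begin{enumerate}
\item $\dia_ia\in C$, and $h(\dia_ia)$ is the set of nodes with an $i$-child in $h(a)$. Hence $h(\dia a)=\dia h(a)$.
\item If $g=\EU(a,b)$ is in $B$, then $h(g)=\EU(h(a),h(b))$.
\item If $g=\EG(a,b)$ and $\EU(b\wedge g,a)$ are in $B$, then $h(g)=\EG(h(a),h(b))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $\dia_ia$ is the join of the $\dd e\top$ for $e$ of index $i$ with $\tau(e)\le a$. So $x_s\le\dia_ia$ iff $D(x_s)$ contains such an $e$. For $e\in D(x_s)$, we have $\tau(e)\le a$ iff $se\in h(a)$.

(2) By (1) and Lemma~\ref{l:basic}, $h(g)=h(a)\cup(h(b)\cap\dia h(g))$. This gives $\EU(h(a),h(b))\subseteq h(g)$. Conversely, start at any node of $h(g)$. As long as the current node $s$ is outside $h(a)$, it lies in $h(b)$ and has a child in $h(g)$. Step to $sd_s$ if $\tau(d_s)\le g$, and to any child in $h(g)$ otherwise. If this went on forever, the recurring rounds would satisfy (U). So the walk reaches $h(a)$, and its starting node is in $\EU(h(a),h(b))$.

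(3) Applying $h$ to \eqref{EGfix} and using (1) and (2), we get $h(g)\subseteq h(a)\cap\dia\EU(h(b)\cap h(g),h(a))$. So $h(g)\subseteq\EG(h(a),h(b))$ by \eqref{EGmax} in $\PP(S)$. Conversely, suppose that an infinite path starts outside $h(g)$, lies in $h(a)$ and visits $h(b)$ infinitely often. By (1) and Lemma~\ref{l:basic}, $h(a)\cap\dia h(g)\subseteq h(g)$, so the path never enters $h(g)$. Its recurring rounds then satisfy (G), which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complete}]
By Lemma~\ref{l:equations} we may assume that the formula is $t(\p)=\top$. Let $\oa$ satisfy it in $A$. Let $B$ be generated by $\I$, the values at $\oa$ of the subterms of $t$, and the element $\EU(b\wedge\EG(a,b),a)$ for each subterm $\EG(t_1,t_2)$, where $a,b$ are the values of $t_1,t_2$. Since $\I\ne\bot$, we can choose an atom $w_0\le\I$ of $B$. Construct $S$ and $h$ as above.

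The root belongs to $h(\I)$. No other node does, because $\dia\I\le\dia\EU(\I,\top)=\bot$ gives $\dia h(\I)=h(\dia\I)=\emptyset$. In the binary case, the elements $\X_iw$, for $w$ an atom of $B$, are pairwise disjoint with join $\top$. So every node has exactly one $i$-child for $i=0,1$. This identifies $S$ with $2^*$, and Lemma~\ref{l:truth}(1) says that $h(\X_ia)=\X_ih(a)$ for $a\in B$.

Induction on subterms, using Lemma~\ref{l:truth}, now gives $t(h(\oa))=h(t(\oa))=S$.
\end{proof}

\begin{remark}
Completeness without a root \cite[Thm.~3.2]{GvG} follows too. If $t(\oa)\ne\bot$ in a $\CTLf$-algebra, omit $\I$ and choose $w_0\le t(\oa)$. Then the root of $S$ belongs to $t(h(\oa))$.
\end{remark}

\section{Model companions}\label{s:companions}

An extension $T^*$ of a universal theory $T$ is a \emph{model companion} of $T$ if
\begin{itemize}
\item[(M1)] every formula is equivalent modulo $T^*$ to an existential formula, and
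\item[(M2)] every model of $T$ embeds in a model of $T^*$.
\end{itemize}
Such an extension is unique up to equivalence, and (M1) need only be checked for universal formulas \cite[Sec.~3.5]{CK}. By compactness and the diagram lemma, (M2) holds as soon as every quantifier-free formula satisfiable in a model of $T$ is satisfiable in a model of $T^*$.

\subsection{Existential formulas from automata}

The \emph{$\omega$-expansion} $S_\omega$ of a tree $S$ with root $s_0$ is the tree of sequences $(k_1,s_1)\dots(k_n,s_n)$, where $n\ge0$, the $k_i$ are natural numbers, and $s_0,\dots,s_n$ is a path in $S$. Let $z\colon S_\omega\to S$ send such a sequence to $s_n$, and write $a_\omega:=z^{-1}(a)$ for $a\subseteq S$.

\begin{lemma}\label{l:embed}
The map $a\mapsto a_\omega$ is an embedding of $\PP(S)$ into $\PP(S_\omega)$.
\end{lemma}

A tuple $\oa$ of sets of nodes, indexed by variables $\p$, gives each node $s$ the \emph{colour} $\{p\in\p\mid s\in a_p\}$.

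\begin{definition}
An \emph{automaton} $\mathcal A$ over $\p$ has a finite set $Q$ of states, an initial state $q_0$, a priority map $\Omega\colon Q\to\omega$, and a set $\delta(q,\alpha)$ for each $q\in Q$ and $\alpha\subseteq\p$. The members of $\delta(q,\alpha)$ are subsets of $Q$ in a \emph{modal} automaton, and ordered pairs of states in a \emph{binary} one. The automaton \emph{accepts} $(S,\oa)$, where $S=2^*$ in the binary case, if there is a map $r\colon S\to Q$ such that:
\begin{enumerate}
\item $r$ sends the root to $q_0$;
\item for each node $s$, of colour $\alpha$, the set $\{r(s')\mid s'\text{ a child of }s\}$, respectively the pair $(r(s0),r(s1))$, is in $\delta(r(s),\alpha)$;
\item on each branch, the least priority occurring infinitely often is even.
\end{enumerate}
\end{definition}

These are the two results that we quote. For the first, see \cite[Lem.~12]{JW96} and~\cite{JW95}, and \cite[Sec.~2]{DH} for this form of acceptance. For the second, see~\cite{Rab}, and \cite[Chs.~8 and~12]{GTW} for the parity form.

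\begin{theorem}[Janin and Walukiewicz]\label{t:jw}
For every MSO formula $\Phi(\p)$ in the language of the child relation there is a modal automaton which, for all trees $S$ and tuples $\oa$ in $\PP(S)$, accepts $(S_\omega,\oa_\omega)$ iff $S_\omega\models\Phi(\oa_\omega)$.
\end{theorem}

\begin{theorem}[Rabin]\label{t:rabin}
For every MSO formula $\Phi(\p)$ in the language of two successors there is a binary automaton which, for all tuples $\oa$ in $\PP(2^*)$, accepts $(2^*,\oa)$ iff $2^*\models\Phi(\oa)$.
\end{theorem}

Following~\cite{GvG}, we express acceptance by a term, regarding the states as variables $\q$. Put $\odot\alpha:=\bigwedge_{p\in\alpha}p\wedge\bigwedge_{p\in\p\setminus\alpha}\neg p$. Put $\nabla E:=\bigwedge_{q\in E}\dia q\wedge\neg\dia\neg\bigvee E$ for a set $E$ of states, and $\nabla E:=\X_0q\wedge\X_1q'$ for a pair $E=(q,q')$. Let $\acc_{\mathcal A}(\p,\q)$ be the meet of the terms
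\begin{align*}
\acc_1&:=\neg\I\vee q_0,\\
\acc_2&:=\bigvee_{q\in Q}\Bigl(q\wedge\bigwedge_{q'\ne q}\neg q'\wedge\bigvee_{\alpha\subseteq\p}\ \bigvee_{E\in\delta(q,\alpha)}(\odot\alpha\wedge\nabla E)\Bigr),\\
\acc_3&:=\bigwedge_{n\in\Omega(Q),\ n\text{ odd}}\neg\EG\Bigl(\neg\bigvee_{\Omega(q)<n}q,\ \bigvee_{\Omega(q)=n}q\Bigr).
\end{align*}

\begin{proposition}\label{p:exist}
For every first-order formula $\phi(\p)$ in the language of $\CTLfp$ there is a modal automaton $\mathcal A$ such that $\psi(\p):=\exists\q\,(\acc_{\mathcal A}(\p,\q)=\top)$ satisfies
\begin{equation}\label{e:equiv}
\PP(S_\omega)\models\phi(\oa_\omega)\leftrightarrow\psi(\oa_\omega)\qquad\text{for all trees $S$ and all $\oa$ in $\PP(S)$.}
\end{equation}
For every formula $\phi(\p)$ in the language of $\CTLfpb$ there is likewise a binary automaton such that $\PP(2^*)\models\forall\p\,(\phi\leftrightarrow\psi)$.
\end{proposition}

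\begin{proof}
Quantifiers over the algebra of a tree are set quantifiers over the tree. The Boolean operations, $\I$, $\dia$ and the $\X_i$ are MSO-definable, uniformly in the tree. So are $\EU$ and $\EG$, by their fixpoint characterizations. Thus $\phi$ translates into an MSO formula, to which Theorem~\ref{t:jw} or~\ref{t:rabin} assigns an automaton $\mathcal A$.

It remains to see that $\psi$ expresses acceptance. The equation $\acc_2=\top$ says that the sets $\q$ are the fibres of a map $r$ satisfying condition~2. Given this, $\acc_1=\top$ is condition~1. Finally, $\acc_3=\top$ says that no infinite path, starting anywhere, sees an odd priority infinitely often while avoiding all smaller priorities. This is condition~3.
\end{proof}

\subsection{The model companion of $\CTLfp$}

Let $(\phi_j)_{j\in J}$ list the formulas of the form $\forall\x\,(t(\p,\x)=\top)$, and let $\psi_j$ be obtained from $\phi_j$ by Proposition~\ref{p:exist}, with any choice of automaton. The theory defined in~\cite{GvG} is
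\[
(\CTLfp)^*:=\CTLfp\cup\{\forall\p\,(\phi_j\to\psi_j)\mid j\in J\}.
\]

\begin{theorem}\label{t:main1}
The model companion of $\CTLfp$ exists, and it is axiomatized by $(\CTLfp)^*$.
\end{theorem}

\begin{proof}
(M1) The formula $\psi_j\wedge\neg\phi_j$ is existential, up to logical equivalence. Suppose that it is satisfiable in a model of $\CTLfp$. By Theorem~\ref{t:complete} it holds of some $\oa$ in some $\PP(S)$. By Lemma~\ref{l:embed} it holds of $\oa_\omega$ in $\PP(S_\omega)$, contrary to~\eqref{e:equiv}. So $\CTLfp$ proves $\psi_j\to\phi_j$, and $(\CTLfp)^*$ proves $\phi_j\leftrightarrow\psi_j$. By Lemma~\ref{l:equations}, every universal formula is equivalent to some $\phi_j$.

(M2) A quantifier-free formula satisfiable in a model of $\CTLfp$ is satisfiable in some $\PP(S)$, by Theorem~\ref{t:complete}. It is then satisfiable in the union $L$ of the chain of embeddings
\[
\PP(S)\hookrightarrow\PP(S_\omega)\hookrightarrow\PP((S_\omega)_\omega)\hookrightarrow\cdots,
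\]
so it suffices to show that $L\models(\CTLfp)^*$. The universal axioms $\CTLfp$ pass to the union. Any tuple of $L$ lies in some member of the chain, and satisfies $\phi_j\to\psi_j$ in the next member by~\eqref{e:equiv}. This implication is equivalent to an existential formula, so the tuple still satisfies it in $L$.
\end{proof}

\subsection{The binary case}

\begin{theorem}\label{t:main2}
The model companion of $\CTLfpb$ exists, and it is the first-order theory of $\PP(2^*)$.
\end{theorem}

\begin{proof}
This theory extends $\CTLfpb$ by Lemma~\ref{l:sound}. It satisfies (M1) by Proposition~\ref{p:exist}, and (M2) by Theorem~\ref{t:complete}.
\end{proof}

\section{Conclusion}\label{s:conclusion}

The argument separates two tasks that the tableau of~\cite{GvG} performs together. Competing eventualities are scheduled by Lemma~\ref{l:split}, which involves no algebra. The fixpoint rules do their work in Lemma~\ref{l:key}, which involves only one cycle in a finite graph. Since the game never has to duplicate a child, binary trees need no separate construction. The proof of Theorem~\ref{t:main1} also exhibits concrete models of $(\CTLfp)^*$, namely the unions $L$ of iterated $\omega$-expansions.

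\appendix

\section{Proofs for Section~\ref{s:ctl}}

\begin{proof}[Proof of Lemma~\ref{l:basic}]
A least pre-fixpoint or greatest post-fixpoint of a monotone map is a fixpoint. This gives the first statement. The operation $\EU$ is monotone by \eqref{EUfix} and \eqref{EUmin}, so for $g=\EG(a,b)$ it also gives $g=a\wedge\dia k$, where $k=\EU(b\wedge g,a)$. Then $g\le k$ by \eqref{EUfix}, and so $a\wedge\dia g\le a\wedge\dia k=g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:equations}]
An equation $t_1=t_2$ is equivalent to $(t_1\wedge t_2)\vee(\neg t_1\wedge\neg t_2)=\top$. The conjunction of $t_1=\top$ and $t_2=\top$ is equivalent to $t_1\wedge t_2=\top$. Finally, $t\ne\top$ is equivalent to $\neg\I\vee\EU(\neg t,\top)=\top$. One direction is the third axiom for $\I$. The other holds because $\I\ne\bot$ and, by \eqref{EUmin}, $\EU(\bot,\top)=\bot$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sound}]
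The axioms for $\dia$, $\I$ and $\X_i$, and \eqref{EUfix}, are immediate. The rule \eqref{EUmin} follows by induction on the length of a witnessing path. For \eqref{EGfix}, cut a witnessing path at a visit to $b$ after its first node; the remaining tail again witnesses $\EG(a,b)$. The premise of \eqref{EGmax} gives, from each node of $c$, a path of positive length inside $a$ that ends in $b\cap c$. Concatenating such paths shows that $c\subseteq\EG(a,b)$.
\end{proof}

\section{Proofs for Section~\ref{s:companions}}

\begin{proof}[Proof of Lemma~\ref{l:embed}]
Since $z$ is surjective, $z^{-1}$ is a Boolean embedding. It preserves $\I$, because only the root is sent to the root. The map $z$ sends the children of each node $v$ onto the children of $z(v)$. Hence the paths from $z(v)$, finite or infinite, are exactly the images of the paths from $v$, and $z^{-1}$ preserves $\dia$, $\EU$ and $\EG$.
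\end{proof}

\end{document}
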